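\documentclass[11pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\title{Gaps between cycle lengths in dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a large graph with $n$ vertices and minimum degree at least $cn$. We show that two successive cycle lengths of $G$ differ by $O(c^{-1/2})$, which is best possible up to the constant factor. A theorem of Gould, Haxell and Scott gives $O(c^{-5})$. As a consequence, for $d$ large in terms of $k$, the least order of a Hamiltonian graph with minimum degree $d$ and none of the cycle lengths $n-1,\dots,n-k$ is $\Theta(k^2d)$. This determines the order of magnitude in a problem of Zhan. We also show that there are no gaps at all if $G$ is Hamiltonian and locally connected, which proves Ryj\'a\v{c}ek's conjecture for large dense Hamiltonian graphs.
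\end{abstract}

\section{Introduction}

A graph on $n$ vertices is \emph{Hamiltonian} if it has a cycle of length $n$, and \emph{pancyclic} if it has cycles of all lengths from $3$ to $n$. Many proofs of pancyclicity start from a long cycle and shorten it a little at a time, so it is useful to know how small the steps can be made. By a theorem of Bondy \cite{Bon}, steps of size one are possible when the minimum degree exceeds $n/2$. Liu, Yang and Zeng \cite{LYZ} recently showed that a Hamiltonian graph has a cycle of length $n-1$ whenever its independence number is at most a small constant times $n$.

In this paper we assume only that the minimum degree is at least $cn$, where $c>0$ is fixed. Gould, Haxell and Scott \cite{GHS} proved that for large $n$ such a graph has all even cycle lengths up to $K$ below the length of its longest even cycle, with a similar statement for odd lengths, where $K=O(c^{-5})$. In particular, the difference between two successive cycle lengths is bounded in terms of $c$. See also Nikiforov and Schelp \cite{NS}.

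In the other direction, H\"aggkvist asked in 1984 for Hamiltonian graphs with large minimum degree and no cycle of length $n-2$. Such graphs were found by Zhan, who then posed the following problem.

\begin{problem}[Zhan {\cite[Problem 3]{Zhan}}]\label{prob}
For $d\ge3$ and $k\ge1$, determine the least integer $g(d,k)$ such that for every $n\ge g(d,k)$ there is a Hamiltonian graph with $n$ vertices and minimum degree $d$ that has no cycle of any of the lengths $n-1,\dots,n-k$.
\end{problem}

Zhan's construction uses $k+1$ classes $T_1,\dots,T_{k+1}$ of $d-1$ vertices each. These vertices are placed on a cycle and separated by paths with about $k$ vertices. Apart from a few exceptional paths, a path lying between two vertices of $T_i$ has its ends joined to $T_i$ and its inner vertices joined to $T_{i+1}$, with indices taken cyclically. A cycle that trims a path of one class is then forced to trim a path of every class. This gives \cite[Theorem 2]{Zhan}
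\begin{equation}\label{eq:zhan}
g(d,k)\le (k+1)\bigl((d-1)(k+3)+1\bigr).
\end{equation}

Our main result shows that for large $d$ this construction is optimal up to a constant factor. It does not require the graph to be Hamiltonian.

\begin{theorem}\label{main}
For every integer $t\ge2$ and every $\varepsilon>0$ there is $n_0$ with the following property. Let $G$ be a graph with $n\ge n_0$ vertices and minimum degree $\delta\ge\varepsilon n$. If $G$ has a cycle of length $L$, where $\varepsilon n\le L\le t^2\delta/2$, then $G$ has a cycle of length $L-2s$ for some $1\le s\le t$.
\end{theorem}

We get the following two corollaries.

\begin{corollary}\label{corg}
If $k\ge4$ and $d$ is sufficiently large in terms of $k$, then
$$\frac{(k-1)^2}{8}\,d< g(d,k)\le (k+1)(k+3)\,d .$$
\end{corollary}

\begin{corollary}\label{corgap}
Let $0<c<1$ and let $n$ be sufficiently large. In a graph with $n$ vertices and minimum degree at least $cn$, two successive cycle lengths differ by at most $2\lceil\sqrt{2/c}\,\rceil$. For $c\le1/9$ there are such graphs in which two successive cycle lengths differ by at least $\lfloor\sqrt{1/c}\rfloor-1$.
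\end{corollary}

The proof uses the regularity lemma, so $d$ has to be very large in Corollary~\ref{corg}. We do not determine the exact value of $g(d,k)$, or its order when $d$ is small.

Next we give a condition under which the gaps disappear. A graph is \emph{locally connected} if the neighborhood of every vertex induces a connected subgraph. Ryj\'a\v{c}ek conjectured that a locally connected graph has cycles of all lengths between those of its shortest and longest cycles (see \cite[Conjecture 1]{BRS}). This is known, for example, for claw-free graphs \cite{Cla}, for maximum degree at most five \cite{AFOW}, and under local degree conditions \cite{BRS}. We do not settle the conjecture, but we prove it for large dense Hamiltonian graphs.

\begin{theorem}\label{local}
For every $c>0$ and sufficiently large $n$, every locally connected Hamiltonian graph with $n$ vertices and minimum degree at least $cn$ is pancyclic.
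\end{theorem}

One step of the proof needs no assumption on the degrees.

\begin{theorem}\label{oneless}
If a longest cycle of a locally connected graph has length $\ell\ge4$, then the graph has a cycle of length $\ell-1$.
\end{theorem}

To prove Theorem~\ref{main} we remove short arcs from the cycle and join the remaining paths by other edges. Switchings of this kind, with a few arcs, were used by Lee and Sudakov \cite{LS} and by Dankovics \cite{Dan}. We allow any number of arcs, and Lemma~\ref{clean} lets us disregard whether the result is connected. The square root then comes from two facts about a directed graph that records the switchings which lose no vertices. If the theorem fails, this digraph has more than $t$ sink components. Each of them determines almost $\delta$ vertices of the cycle, and all these vertices are more than $t/2$ apart.

Section~\ref{sec:def} contains the definitions and the results we quote. We prove Theorem~\ref{main} and its corollaries in Section~\ref{sec:main}, and Theorems~\ref{local} and~\ref{oneless} in Section~\ref{sec:local}.

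\section{Definitions, known results}\label{sec:def}

In this section we introduce arcs and routes, and state the theorems that we use later. Graphs are finite and simple unless we say otherwise.

Let $C$ be a cycle of length $L$ in a graph $G$. We identify $V(C)$ with $\mathbb Z_L$ in cyclic order, and we fix a positive integer $w<L/2$.

\begin{definition}
For $u\in V(C)$ and $1\le|j|\le w$, the ordered pair $(u,u+j)$ is an \emph{arc of type $j$}. We also regard it as the path of length $|j|$ in $C$ from $u$ to $u+j$. For $u\notin V(C)$, the pair $(u,u)$ is an \emph{arc of type $0$}. The \emph{cost} of an arc of type $j$ is $|j|-1$.
\end{definition}

The cost of an arc on $C$ is the number of its inner vertices, which we lose when we remove it. An arc outside $C$ has cost $-1$, because using it gains a vertex.

\begin{definition}
Let $G'$ be a spanning subgraph of $G$. A \emph{route} in $G'$ from $x$ to $y$ is a sequence of arcs $(u_1,v_1),\dots,(u_r,v_r)$ such that
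$$xu_1,\ v_1u_2,\ \dots,\ v_{r-1}u_r,\ v_ry\in E(G').$$
We allow $r=0$, in which case the condition is $xy\in E(G')$. A \emph{closed route} is a sequence of $r\ge3$ arcs such that $v_iu_{i+1}\in E(G')$ for all $i\in\mathbb Z_r$. In both cases the \emph{cost} is the sum of the costs of the arcs.
\end{definition}

The arcs of a route may overlap or repeat. A route from $x$ to $u$, an arc $(u,v)$ and a route from $v$ to $y$ together form a route from $x$ to $y$.

For disjoint vertex sets $U,V$ of a digraph, the \emph{density} of $(U,V)$ is the number of edges from $U$ to $V$ divided by $|U||V|$. The pair is \emph{$\rho$-regular} if the density changes by at most $\rho$ on passing to any subsets of sizes at least $\rho|U|$ and $\rho|V|$. We use the regularity lemma for digraphs in its usual form with an initial partition.

\begin{theorem}[Szemer\'edi; Alon, Shapira \cite{AS}]\label{reg}
For all $\rho>0$ and $m_0$ there is $M$ such that the following holds. If the vertices of a digraph on $N\ge M$ vertices are colored with $m_0$ colors, then they can be partitioned into $V_0,V_1,\dots,V_k$, with $1/\rho\le k\le M$, so that $|V_0|\le\rho N$, the sets $V_1,\dots,V_k$ are monochromatic and of equal size, and all but $\rho k^2$ of the ordered pairs $(V_i,V_j)$ with distinct $i,j\ge1$ are $\rho$-regular.
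\end{theorem}

\begin{theorem}[Erd\H{o}s \cite{Erd}]\label{box}
For all $r$, $p$ and $\gamma>0$, and sufficiently large $n$, every subset of $[n]^r$ with at least $\gamma n^r$ elements contains a product $B_1\times\dots\times B_r$ with $|B_i|=p$ for all $i$.
\end{theorem}

\begin{theorem}[Bondy, Simonovits \cite{BS}]\label{even}
For $m\ge2$, every graph with $n$ vertices and more than $100mn^{1+1/m}$ edges has a cycle of length $2m$.
\end{theorem}

The last two results are needed only in Section~\ref{sec:local}. We write $\mathrm{ec}(G)$ and $\mathrm{oc}(G)$ for the lengths of a longest even and a longest odd cycle of $G$.

\begin{theorem}[Gould, Haxell, Scott \cite{GHS}]\label{ghs}
For every $c>0$ there is $K$ such that, for sufficiently large $n$, every graph $G$ with $n$ vertices and minimum degree at least $cn$ has cycles of all even lengths in $[4,\mathrm{ec}(G)-K]$ and all odd lengths in $[K,\mathrm{oc}(G)-K]$.
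\end{theorem}

\begin{theorem}[Cameron, Thomassen \cite{CT}]\label{ct}
Let $e$ be an edge of a graph. The number of cycles that contain $e$ and all vertices of odd degree is odd if and only if all degrees are even.
\end{theorem}

By subdividing every edge we see that Theorem~\ref{ct} also holds for loopless multigraphs, where two parallel edges form a cycle.

\section{Switching lemmas, proof of the main theorem}\label{sec:main}

We first show that two suitably placed copies of a closed route can be used to shorten $C$. The proof is the standard exchange argument for Euler tours with restricted transitions, which goes back to Kotzig \cite{Kot}.

\begin{lemma}\label{switch}
For $i\in\mathbb Z_r$ and $a\in\{1,2\}$, let $A_i^a=(u_i^a,v_i^a)$ be pairwise vertex-disjoint arcs, where $A_i^1$ and $A_i^2$ have the same type $j_i$ and not all types are $0$. Assume the following.
\begin{itemize}
\item For all $i,a,b$ we have $v_i^au_{i+1}^b\in E(G)$.
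\item If $j_i\ne0$, then one of the two paths of $C$ between $A_i^1$ and $A_i^2$ meets none of the other arcs.
\end{itemize}
Then $G$ has a cycle of length $L-2\sum_i(|j_i|-1)$.
\end{lemma}

\begin{proof}
Remove from $C$ the edges and inner vertices of all the given arcs of nonzero type, and add the vertices of the given arcs of type $0$. The number of vertices is now $L-2\sum_i(|j_i|-1)$. For each $i$ add one of the two perfect matchings between $\{v_i^1,v_i^2\}$ and $\{u_{i+1}^1,u_{i+1}^2\}$, and call it $M_i$. This gives a $2$-regular multigraph on at least four vertices. We choose the matchings so that it has as few cycles as possible.

If the two edges of $M_i$ were on different cycles, then replacing $M_i$ by the other matching would merge these cycles. So both edges lie on one cycle $Q_i$.

We claim that $Q_{i-1}=Q_i$. If $j_i=0$, then the vertex $u_i^1=v_i^1$ meets both $M_{i-1}$ and $M_i$. Otherwise the path given by the second assumption has not been removed. Since $A_i^1$ and $A_i^2$ have the same direction on $C$, this path joins some $u_i^a$ to some $v_i^b$, and so it connects $M_{i-1}$ to $M_i$. This proves the claim. Every cycle of the multigraph contains an edge of some $M_i$, so there is only one cycle.
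\end{proof}

The next lemma says that, after we delete a few edges, every closed route of small positive cost can be used in this way.

\begin{lemma}\label{clean}
For all positive integers $t,w$ and all $\varepsilon,\eta\in(0,1)$, the following holds for sufficiently large $n$. Let $G$ be a graph with $n$ vertices and let $C$ be a cycle in $G$ of length $L\ge\varepsilon n$. Then there is a spanning subgraph $G'$ with $e(G')\ge e(G)-\eta n^2$ such that, for $1\le s\le t$, if $G'$ has a closed route of cost $s$ then $G$ has a cycle of length $L-2s$.
\end{lemma}

\begin{proof}
Let $D$ be the digraph whose vertices are the arcs, with an edge from $(u,v)$ to $(u',v')$ whenever $vu'\in E(G)$. We say that this edge of $D$ \emph{comes from} $vu'$. The number $N$ of arcs satisfies $n\le N\le2wn$. Put $\beta=\eta/(8w^2)$ and $\rho=\beta/4$. Color the arcs by type and apply Theorem~\ref{reg}, ignoring loops. The sets $V_1,\dots,V_k$ have a common size $m\ge n/(2M)$.

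Let $R$ be the digraph on $V_1,\dots,V_k$ with an edge from $V_i$ to $V_j$ if $i\ne j$ and $(V_i,V_j)$ is $\rho$-regular with density at least $\beta$. Each vertex of $R$ has a type and a cost, namely those of its arcs. An edge of $D$ that does not lie in a pair forming an edge of $R$ must meet $V_0$, lie inside some $V_i$, lie in an irregular pair, or lie in a pair of density less than $\beta$. The number of such edges is at most
$$(2\rho+\rho+\rho+\beta)N^2\le\eta n^2 .$$
We obtain $G'$ by deleting from $G$ all the edges that they come from.

Suppose that $G'$ has a closed route of cost $s$, where $1\le s\le t$. Then $R$ has a closed directed walk of length at least $3$ and total cost $s$. Let $U_1,\dots,U_r$ be a shortest such walk. There are only finitely many possibilities for $s$ and for $R$ with its costs, so $r$ is bounded in terms of $M$, $w$ and $t$.

We count the tuples $(A_1,\dots,A_r)\in U_1\times\dots\times U_r$ that form closed directed walks in $D$. By regularity there are at least $(1-2\rho)m$ choices of $A_1$ with at least $(\beta-\rho)m$ out-neighbors in $U_2$ and at least $(\beta-\rho)m$ in-neighbors in $U_r$. Let $B$ be the set of these in-neighbors. For $i=2,\dots,r-2$ in turn, choose an out-neighbor $A_i\in U_i$ of $A_{i-1}$ with at least $(\beta-\rho)m$ out-neighbors in $U_{i+1}$. Then choose an out-neighbor $A_{r-1}\in U_{r-1}$ of $A_{r-2}$ with at least $(\beta-\rho)|B|$ out-neighbors in $B$. By regularity each of these steps can be made in at least $(\beta-2\rho)m$ ways. Finally there are at least $(\beta-\rho)^2m$ choices of $A_r$. Hence there are at least $\gamma n^r$ tuples, where $\gamma=(\beta^2/4M)^r$.

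Split $C$ into $q=\lceil12r^2/\gamma\rceil$ intervals of nearly equal size. As $n$ is large, each has more than $2w$ and at most $2n/q$ vertices. An arc of a given type is determined by its first vertex. So in at most $6r^2n^r/q\le\gamma n^r/2$ of our tuples, two arcs of nonzero type start in the same interval or in neighboring intervals. We discard these tuples. Among the rest, at least $\gamma n^r/(2q^r)$ agree, for each $i$ of nonzero type, on the interval in which $A_i$ starts.

By Theorem~\ref{box} these tuples contain a product $B_1\times\dots\times B_r$ with $|B_i|=w+2r$. From each $B_i$ of nonzero type choose two arcs whose first vertices are more than $w$ apart. From each $B_i$ of type $0$ choose two arcs not chosen before. The $2r$ arcs are pairwise vertex-disjoint. Arcs on $C$ with different indices start in intervals that are separated on both sides by more than $2w$ vertices. Therefore both assumptions of Lemma~\ref{switch} hold, and $G$ has a cycle of length $L-2s$.
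\end{proof}

Now we turn to Theorem~\ref{main}. We may assume that $\varepsilon<1$. Put
$$w=t+2,\qquad \xi=\frac1{2t+2},\qquad \eta=\frac{\xi^2\varepsilon^2}{18}.$$

\begin{assumption}\label{ass}
Until the end of the proof of Theorem~\ref{main} we assume the following.
\begin{itemize}
\item $G$ has $n$ vertices, where $n$ is large, and minimum degree $\delta\ge\varepsilon n$.
\item $C$ is a cycle in $G$ of length $L\ge\varepsilon n$.
\item $G$ has no cycle of length $L-2s$ with $1\le s\le t$.
\item $G'$ is given by Lemma~\ref{clean}, so it has no closed route with cost in $\{1,\dots,t\}$.
\end{itemize}
\end{assumption}

We have to show that $L>t^2\delta/2$. All routes below are in $G'$.

Call a vertex \emph{bad} if it is incident with more than $\xi\delta$ edges of $E(G)\setminus E(G')$. There are at most $2\eta n^2/(\xi\delta)\le\xi\varepsilon n/9$ bad vertices. Call $y\in V(C)$ \emph{safe} if none of $y-4,\dots,y+4$ is bad. At most $\xi\varepsilon n$ vertices of $C$ are not safe, and in particular a safe vertex exists.

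Call $x\in V(C)$ \emph{exposed} if it has a neighbor in $G'$ outside $C$. If $x\in V(C)$ is neither bad nor exposed, then the number of its safe neighbors in $G'$ is at least
\begin{equation}\label{eq:safe}
(1-2\xi)\delta=\frac{t}{t+1}\,\delta .
\end{equation}

The vertices $x-2$, $x$, $x+2$ cannot all be exposed. Indeed, if $o_1,o_2,o_3\notin V(C)$ were their respective neighbors in $G'$, then
$$(o_1,o_1),\ (x-2,x),\ (o_2,o_2),\ (x,x+2),\ (o_3,o_3),\ (x+2,x-2)$$
would be a closed route of cost $2$.

\begin{definition}
Let $X$ consist of the vertices of $C$ that are neither bad nor exposed, and of the exposed vertices $x$ such that $x-2$ and $x+2$ are not bad. We define a digraph $F$ on $X$ as follows.
\begin{itemize}
\item If $x$ is not exposed, then for each safe neighbor $y$ of $x$ in $G'$ there are edges from $x$ to $y-1$ and to $y+1$.
\item If $x$ is exposed, then there is an edge from $x$ to each of $x-2$, $x+2$ that is not exposed.
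\end{itemize}
\end{definition}

If $y$ is safe, then $y-2,\dots,y+2\in X$. So $F$ is well defined and nonempty, and by the observations above each of its vertices has an out-neighbor.

Each edge of $F$ from $x$ to $z$ is given by a route from $x$ to some vertex $u$ followed by an arc $(u,z)$, of total cost $0$. In the first case we take the empty route from $x$ to $y$ and the arc $(y,y\pm1)$. In the second case we take the route $(o,o)$ from $x$ to $x$, where $o\notin V(C)$ is a neighbor of $x$ in $G'$, and the arc $(x,x\pm2)$.

Let $K_1,\dots,K_f$ be the \emph{sink components} of $F$, that is, the strongly connected components that no edge leaves. From every vertex of $X$ we can reach one of them. Let $Y_i$ be the set of safe vertices that are adjacent in $G'$ to some vertex of $K_i$ that is not exposed.

\begin{lemma}\label{sinks}
The sets $Y_1,\dots,Y_f$ have the following properties.
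\begin{enumerate}
\item[(a)] If $y\in Y_i$, then $y-1,y+1\in K_i$.
\item[(b)] The sets are pairwise disjoint, and each has at least $t\delta/(t+1)$ elements.
\item[(c)] If $K_i$ can be reached from $x$ in $F$ and $y\in Y_i$, then there is a route from $x$ to $y$ of cost $0$ with at least two arcs.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because no edge leaves $K_i$, and it implies that the sets are disjoint. Each $K_i$ contains a vertex that is not exposed, since an exposed vertex has such a vertex as an out-neighbor. So \eqref{eq:safe} gives the rest of (b).

For (c), let $x'\in K_i$ be a neighbor of $y$ in $G'$ that is not exposed. A directed path in $F$ from $x$ to $x'$, followed by the edge $x'y$, gives a route from $x$ to $y$ of cost $0$. By (a) there is such a route from $y+1$ to $y$ as well. Appending the arc $(y,y+1)$ and this second route, twice, we get a route with at least two arcs.
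\end{proof}

The next two lemmas each contribute a factor of order $t$.

\begin{lemma}\label{many}
We have $f\ge t+1$.
\end{lemma}

\begin{proof}
For each $i$ choose $y_i\in Y_i$. Since $y_i+2\in X$, we can reach some sink component $K_{\sigma(i)}$ from $y_i+2$. By Lemma~\ref{sinks}(c) there is a route of cost $0$ from $y_i+2$ to $y_{\sigma(i)}$.

The map $\sigma$ has a cycle, of some length $p$ with $1\le p\le f$. For each $i$ along this cycle take the arc $(y_i,y_i+2)$, which has cost $1$, followed by the route to $y_{\sigma(i)}$. We get a closed route of cost $p$. By Assumption~\ref{ass} we have $p>t$.
\end{proof}

\begin{lemma}\label{far}
Any two distinct vertices of $Y_1\cup\dots\cup Y_f$ have distance at least $(t+1)/2$ on $C$.
\end{lemma}

\begin{proof}
Suppose that $y\in Y_i$ and $y'=y+\Delta\in Y_j$, where $1\le\Delta\le t/2$ and possibly $i=j$. By Lemma~\ref{sinks}(a) and (c) there are routes of cost $0$ from $y'+1$ to $y'$ and from $y-1$ to $y$. Take the arc $(y,y'+1)$, the first route, the arc $(y',y-1)$ and the second route. Both arcs have cost $\Delta$, so this is a closed route of cost $2\Delta\le t$, contrary to Assumption~\ref{ass}.
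\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If the conclusion fails, then Assumption~\ref{ass} holds. By Lemmas~\ref{sinks}(b) and~\ref{many}, the set $Y_1\cup\dots\cup Y_f$ has at least $t\delta$ elements. Lemma~\ref{far} now gives
$$L\ge\frac{t(t+1)\delta}{2}>\frac{t^2\delta}{2},$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corg}]
The upper bound follows from \eqref{eq:zhan}. For the lower bound put $t=\lfloor k/2\rfloor$ and $\varepsilon=2/t^2$, and let $d\ge n_0$. A Hamiltonian graph with minimum degree $d$ and $n\le t^2d/2$ vertices satisfies the conditions of Theorem~\ref{main} with $L=n$. So it has a cycle of length $n-2s$ with $2\le2s\le k$. Hence $g(d,k)>t^2d/2\ge(k-1)^2d/8$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corgap}]
Put $t=\lceil\sqrt{2/c}\,\rceil\ge2$ and $\varepsilon=c/250$. The graph has at least $cn^2/2$ edges. For large $n$ this exceeds $100mn^{1+1/m}$ for all $2\le m\le cn/500$, as we see by treating $m\le\log_2n$ and $m>\log_2n$ separately. By Theorem~\ref{even}, all even lengths from $4$ to $\varepsilon n$ occur. Every cycle length $L\ge\varepsilon n$ satisfies $L\le n\le t^2\delta/2$, so Theorem~\ref{main} applies to it. This proves the upper bound.

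For the lower bound put $k=\lfloor\sqrt{1/c}\rfloor-2$ and $d=\lceil cn\rceil$. Then $(k+1)(k+3)\le1/c-1$, so \eqref{eq:zhan} gives $g(d,k)\le(1-c)n+k+1\le n$. In the resulting graph, the cycle length preceding $n$ is at most $n-k-1$.
\end{proof}

\section{Locally connected graphs}\label{sec:local}

In this section we prove Theorem~\ref{oneless} and then Theorem~\ref{local}. In both proofs we look for a cycle that uses two edges of a triangle, since such a cycle can be shortened by one.

\begin{proof}[Proof of Theorem~\ref{oneless}]
Let $C$ be a longest cycle of the graph $G$, put $Y=V(C)$ and fix an edge $e$ of $C$. Suppose that $G$ has no cycle of length $\ell-1$.

Let $M$ be a list of edges and $\mathcal T$ a list of triangles of $G[Y]$, with $e\in M$ and $|M|+|\mathcal T|=\ell$. Write $N(M,\mathcal T)$ for the number of ways to choose one edge from each triangle so that the chosen edges and the members of $M$ are distinct and form a cycle with vertex set $Y$. Call a vertex \emph{covered} if it is an end of $e$ or lies in a triangle of $\mathcal T$. We have $N(E(C),\emptyset)=1$, so we can choose $(M,\mathcal T)$ with $N(M,\mathcal T)$ odd and $|M|$ as small as possible.

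We claim that every vertex of $Y$ is covered. Suppose that $v$ is not. Then $v$ is incident with exactly two edges $vx$, $vy$ of $M$, and neither of them is $e$. For a neighbor $z$ of $v$ put $\varphi(z)=N(M-vx+vz,\mathcal T)$ if $z\in Y$, and $\varphi(z)=0$ otherwise. Then $\varphi(x)$ is odd and $\varphi(y)=0$. As the neighborhood of $v$ is connected, it contains adjacent vertices $z,z'$ with $\varphi(z)$ odd and $\varphi(z')$ even.

Some cycle with vertex set $Y$ uses $vz$. So $z'\in Y$, since otherwise we could insert $z'$ and get a longer cycle. Let $T$ be the triangle $vzz'$. Choosing its edge $zz'$ would leave $v$ with degree one, so
$$N(M-vx,\mathcal T+T)=\varphi(z)+\varphi(z').$$
This is odd, contrary to the choice of $M$. The claim follows, and in particular $\mathcal T$ is not empty.

For a sublist $\mathcal I$ of $\mathcal T$, let $U_{\mathcal I}$ be the multigraph on $Y$ consisting of $M$ and a separate copy of the three edges of each triangle in $\mathcal I$. All these multigraphs have the same set $O$ of vertices of odd degree. By Theorem~\ref{ct}, the number of cycles of $U_{\mathcal I}$ that contain $e$ and $O$ has the same parity for all $\mathcal I$. The sum of these numbers over all $\mathcal I$ is therefore even. A cycle that uses edges from exactly $i$ of the triangles is counted $2^{|\mathcal T|-i}$ times in this sum. Hence there is an even number of cycles $Q$ of $U_{\mathcal T}$ that contain $e$, contain $O$ and use an edge from every triangle.

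Consider such a cycle $Q$. It has length at least three. Otherwise $\mathcal T$ would be a single triangle containing both ends of $e$, and only three vertices would be covered.

A vertex $z\in Y\setminus V(Q)$ lies in a triangle of $\mathcal T$, and $Q$ must use the edge of this triangle opposite to $z$. Different missing vertices give different triangles, and so different edges of $Q$. If any vertex were missing, we could insert all the missing vertices but one and get a cycle of length $\ell-1$. Thus $V(Q)=Y$.

Also, $Q$ does not use two edges from the same triangle, since again we would get a cycle of length $\ell-1$. So $Q$ uses exactly one edge from each triangle, and therefore all of $M$. It follows that the cycles $Q$ correspond exactly to the choices counted by $N(M,\mathcal T)$. This number is odd, a contradiction.
\end{proof}

For Theorem~\ref{local} we need to control which vertex is removed. We use the following form of a lemma of Thomassen \cite{Tho98}, and include its proof by Thomason's lollipop method \cite{Tho78}.

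Let $C$ be a cycle and $S\subset V(C)$. The maximal subpaths of $C$ inside $S$ are the \emph{blocks}, and the maximal subpaths outside $S$ are the \emph{pieces}. Every piece has two \emph{ends}, which we regard as different even if the piece is a single vertex. Each end is joined to a block by its own edge of $C$.

\begin{lemma}\label{lollipop}
Suppose that there are at least two blocks, and that each end is assigned a chord of $C$ joining it to $S$. Then there is a cycle consisting of all the pieces, a nonempty subpath of each block, and one further edge at each end, which is either its edge of $C$ or its chord. Moreover, at least one end uses its chord.
\end{lemma}

\begin{proof}
Let $h$ be the number of blocks, and contract each block to a vertex. Call the two edges belonging to an end its \emph{links}. Fix an end, and let $B_0$ be the block that its edge of $C$ leads to.

Consider the sequences $B_0,P_1,B_1,\dots,B_{h-1},P_h$ that contain each block and each piece once, in which successive terms are joined by specified links, each piece is traversed from one end to the other, and the first link is the fixed edge of $C$. The last end of $P_h$ is unused. It has two links, so the number of pairs consisting of such a sequence and a link at its unused end is even.

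If the link of a pair leads to $B_i$ with $i\ge1$, we add it and remove the link between $B_i$ and $P_{i+1}$. The new sequence and the removed link form another pair. This operation is an involution without fixed points. So an even number of pairs have a link leading to $B_0$, and each of them gives a cycle. Exactly one of these pairs uses only edges of $C$, so another one uses a chord. Finally we expand each block to the subpath between the two vertices at which the links meet it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Let $G$ be the graph, and let $K\ge3$ be an integer as in Theorem~\ref{ghs}. By local connectivity every edge $e$ of $G$ lies in a triangle. We fix a common neighbor $a(e)$ of its ends.

By Theorem~\ref{box} with $r=2$, the graph $G$ contains a copy of $K_{K,K}$. Let $e$ be an edge of this copy. Its ends are joined by paths avoiding $a(e)$ of every odd length up to $2K-3$. Adding $a(e)$, we get cycles of all odd lengths from $3$ to $2K-1$. By Theorem~\ref{ghs} it remains to find cycles of lengths $n-1,\dots,n-K$.

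Let $C_0$ be a Hamilton cycle, with vertex set $\mathbb Z_n$ in cyclic order. The \emph{window} $W(y)$ of a vertex $y$ is the path $y-2,\dots,y+2$ of $C_0$. Its \emph{outer edges} are $\{y-2,y-1\}$ and $\{y+1,y+2\}$. Call $y$ \emph{tight} if $a(e)\in W(y)$ for an outer edge $e$ of $W(y)$.

Let $y$ be tight, say with $e=\{y+1,y+2\}$. If $a(e)\in\{y-1,y\}$, then a chord inside $W(y)$ skips exactly one vertex. If $a(e)=y-2$, then there are chords inside $W(y)$ that skip two and three vertices. Suppose that at least $cn/2$ vertices are tight. Then we can choose $K$ of them with disjoint windows, all falling in the same one of these two cases. Using their chords we get all the lengths $n-2,\dots,n-K$, and Theorem~\ref{oneless} gives $n-1$.

So we may assume that fewer than $cn/2$ vertices are tight. Put $m=\lceil4c^{-1}\ln n\rceil$. Form sets $R_1,\dots,R_K$ by choosing $m$ vertices for each, independently and uniformly from the vertices that are not tight. A given vertex has no neighbor in a given $R_j$ with probability at most $(1-c/2)^m\le n^{-2}$. For two different choices $y$ and $y'$, the probability that $W(y')$ meets $W(y)$, or contains $a(e)$ for an outer edge $e$ of $W(y)$, is $O(1/n)$. There are $O(\log^2n)$ such pairs. So we can fix the sets with the following properties.
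\begin{itemize}
\item Every vertex of $G$ has a neighbor in every $R_j$.
\item The windows of the $Km$ chosen vertices are pairwise disjoint.
\item If $e$ is an outer edge of a chosen window, then $a(e)$ lies in no chosen window.
\end{itemize}

For $j=1,\dots,K$ we construct a cycle $C_j$ of length $n-j$. It will contain every vertex outside the windows of $R_1\cup\dots\cup R_j$, and it will contain each window of $R_{j+1}\cup\dots\cup R_K$ as a subpath.

Given $C_{j-1}$, let $A$ be the set of vertices $a(e)$, where $e$ is an outer edge of a window of $R_j$. Put $S=R_j\cup A\subset V(C_{j-1})$. Each $y\in R_j$ is a block on its own, and the outer edges of $W(y)$ lie in pieces. To each of the ends $y\pm1$ we assign the chord to $a(e)$, where $e$ is the outer edge containing it. To every other end we assign a chord to a vertex of $R_j$. Let $Q$ be the cycle given by Lemma~\ref{lollipop}.

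Some end $x=y\pm1$ with $y\in R_j$ uses its chord in $Q$. Otherwise every vertex of $R_j$ would keep both of its edges, and then no other chord could be used either. Let $e$ be the outer edge containing $x$. The two neighbors of $x$ on $Q$ are $a(e)$ and the other end of $e$, and they are adjacent.

The vertices of $C_{j-1}$ missed by $Q$ all lie in $A$. For each such vertex $z$ choose an outer edge $e_z$ of a window of $R_j$ with $a(e_z)=z$, and insert $z$ between its ends. These edges lie on $Q$ and are distinct. They also differ from $e$, because $a(e)$ is on $Q$. The resulting cycle has the same vertices as $C_{j-1}$, and we obtain $C_j$ from it by skipping $x$. The later windows are disjoint from $S$, so they lie inside pieces and have not been changed. This completes the construction and the proof.
\end{proof}

\end{document}
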